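\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\G{{\mathbb G}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fq{{\mathfrak q}}
\newcommand\cA{{\cal A}}
\newcommand\cC{{\cal C}}
\newcommand\cF{{\cal F}}
\newcommand\cM{{\cal M}}
\newcommand\cO{{\cal O}}
\newcommand\cP{{\cal P}}
\newcommand\cT{{\cal T}}
\newcommand\cZ{{\cal Z}}
\newcommand\lto{\longrightarrow}
\newcommand\ctens{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\newcommand\qed{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

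\begin{document}

\title{On the flatness of moduli spaces\\ of self-dual isogeny chains of period $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Siegel modular variety with parahoric level structure at a prime $p$
classifies self-dual periodic chains of isogenies between abelian
varieties of a fixed dimension $r$. Going once around such a chain is
multiplication by $p$. This description makes sense over $\Z_p$ and
provides an integral model (\cite{dJ}, \cite{RZ}), but nothing in the
definition guarantees that the model is flat. G\"ortz \cite{G} proved
that it is, after special cases had been settled in \cite{CN},
\cite{dJ} and \cite{DP}. Since then flat local models have been
constructed for general groups \cite{PZ}, and they have been shown to be
Cohen--Macaulay (\cite{He}, \cite{HR}, \cite{HSY}). All these results
concern parahoric level.

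In this article we ask when the flatness theorem remains true if the
period $p$ of the chain is replaced by $p^n$. Among the resulting moduli
spaces are the spaces of isogenies with multiplier $p^n$ between
principally polarized abelian varieties, which Faltings and Chai
(\cite{FC}, chapter VII) use as models of the Hecke correspondences
$T(p^n)$. For $r=1$ their flatness is a theorem of Katz and Mazur
\cite{KM}. In higher dimension, the lack of Cohen--Macaulay models
beyond the parahoric case is an obstacle to defining Hecke operators on
integral coherent cohomology; see the introduction of \cite{FP}.

We show that for abelian surfaces the moduli spaces are flat and
Cohen--Macaulay for every $p$, every $n$ and every type of chain. We
also show that, for odd $p$, this is the whole range: flatness holds for
all types of chains if and only if $n=1$ or $r\le 2$. The same is true
for $p=2$, with the possible exception of period $4$ in dimensions $3$
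and $4$. These two cases are left open.

For $n>1$ the elementary divisors of an isogeny vary in families, so the
usual local model diagram is not available. Moreover the special fibre
need not be reduced, which rules out the Frobenius splittings used in
\cite{G}. We work directly with deformation rings. For an isogeny of
surfaces these are almost complete intersections, and we prove that they
are Cohen--Macaulay by an induction which divides the isogeny by
Verschiebung. The induction step rests on a Pfaffian construction; the
ideals which appear in it were studied by Huneke and Ulrich \cite{HU}.
To pass to complete chains we use the regularity of difference divisors,
an idea which we take from the work of Terstiege \cite{T} and B.~Zhu
\cite{Z} on special cycles.

Section \ref{statement} contains the theorem and an outline of the
argument. Sections \ref{aci} and \ref{surfaces} provide the commutative
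algebra and the facts on abelian surfaces. Flatness is proved in section
\ref{proof}, and the counterexamples are given in section \ref{failure}.

\section{Chains of period $p^n$}
\label{statement}

Let $p$ be any prime, let $k$ be an algebraic closure of $\F_p$, and let
$W=W(k)$. Fix integers $r,n\ge1$ and a non-empty subset
$I=\{i_0<\dots<i_m\}$ of $\{0,\dots,r\}$.

We denote by $\cA_I(p^n)$ the stack over $\Z_p$ which classifies chains
of isogenies
$$ A_{i_0}\lto A_{i_1}\lto\cdots\lto A_{i_m} $$
of abelian schemes of relative dimension $r$, together with a
polarization $\lambda$ of $A_{i_m}$, subject to the following conditions.
Here $\lambda_i$ is the pull-back of $\lambda$ to $A_i$.
\begin{itemize}
\item The isogeny $A_i\to A_j$ has degree $p^{n(j-i)}$, and $\lambda$
has degree $p^{2n(r-i_m)}$.
\item The kernel of $\lambda_{i_0}$ is killed by $p^n$.
\end{itemize}
The second condition says that there is an isogeny which closes up the
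chain
$$ A_{i_0}\to\cdots\to A_{i_m}\stackrel{\lambda}{\to}A_{i_m}^\vee\to
   \cdots\to A_{i_0}^\vee\to A_{i_0} $$
in such a way that the composite is $p^n$. If $i_0=0$, it means that
$\lambda_0$ is $p^n$ times a principal polarization. In particular
$\cA_{\{0,r\}}(p^n)$ is the space of isogenies considered by Faltings
and Chai.

The stack $\cA_I(p^n)$ is Deligne--Mumford and of finite type, and its
generic fibre is smooth of dimension $r(r+1)/2$. Passing to the dual
chain with the polarizations $p^n\lambda_i^{-1}$ gives an isomorphism
\begin{equation}\label{duality}
 \cA_I(p^n)\cong\cA_{r-I}(p^n).
\end{equation}
For $n=1$ we obtain the models of parahoric level. Their local models
are the schemes of \cite{G} for the index sets $I\cup -I$ modulo $2r$,
so $\cA_I(p)$ is flat by \cite{G}, theorem 2.1.

\begin{thm}\label{mainthm}
a) If $r\le2$, then $\cA_I(p^n)$ is flat over $\Z_p$ and
Cohen--Macaulay, for all $p$, $n$ and $I$.

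b) If $r\ge3$, $n\ge2$ and $(r,p^n)\ne(3,4),(4,4)$, then
$\cA_{\{0,\dots,r\}}(p^n)$ is not flat over $\Z_p$.
\end{thm}

Together with G\"ortz's theorem this gives

\begin{cor}
Suppose that $(r,p^n)\ne(3,4),(4,4)$, for instance that $p$ is odd. Then
$\cA_I(p^n)$ is flat for every $I$ if and only if $n=1$ or $r\le2$.
\end{cor}

Sketch of proof of a) (for $r=2$ and $I=\{0,1,2\}$):

Omitting $p^n$ from the notation, we have
\begin{equation}\label{product}
 \cA_{\{0,1,2\}}=\cA_{\{0,1\}}\times_{\cA_{\{1\}}}\cA_{\{1,2\}}.
\end{equation}
The base of this fibre product is singular in general. We deal with this
in three steps.
\begin{itemize}
\item For each $j$, the locus in $\cA_{\{1,2\}}$ where $\lambda_1$ is
divisible by $p^j$ is flat and Cohen--Macaulay (section \ref{single}).
This step also covers $I=\{0,2\}$.
\item Locally, the corresponding loci in $\cA_{\{1\}}$ form a nested
sequence of divisors in a regular scheme, and their successive
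differences are regular (section \ref{differences}).
\item Hence the local rings of (\ref{product}) are filtered by tensor
products of Cohen--Macaulay rings over regular rings. A dimension count
shows that these are flat and Cohen--Macaulay (section \ref{complete}).
\end{itemize}

{\bf Remarks.}
i) It follows that for every integer $N\ge1$ the stack of isogenies with
multiplier $N$ between principally polarized abelian surfaces is flat
over $\Z$ and Cohen--Macaulay. Indeed, over $\Z_p$ the prime-to-$p$ part
of the isogeny contributes a finite \'etale cover.

ii) The reducedness of the special fibre, which is part of the theorem
in \cite{G}, does not extend to $n\ge2$. It fails already for $r=1$
(\cite{KM}, chapter 13).

iii) Part b) is about complete chains. For $r\ge3$ we do not determine
which smaller sets $I$ give flat stacks.

\section{Almost complete intersections}
\label{aci}

A proper ideal of a regular local ring is called perfect if the quotient
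is Cohen--Macaulay. We will use the following specialization principle
(\cite{BV}, theorem 3.5).

\begin{itemize}
\item[$(*)$] Let $R\to S$ be a local homomorphism, with $R$ regular and
$S$ Cohen--Macaulay, and let $\fa\subset R$ be perfect of height $c$. If
$\fa S$ has height at least $c$, then it has height $c$ and $S/\fa S$ is
Cohen--Macaulay.
\end{itemize}

Recall also that the maximal minors of a generic $2\times3$-matrix
generate a perfect ideal of height $2$, and that the
$4\times4$-Pfaffians of a generic alternating $5\times5$-matrix generate
a perfect ideal of height $3$ (\cite{BE}).

Let $(R,\fm)$ be a regular local ring. We say that an ideal is
generically a complete intersection if it is a complete intersection at
each of its minimal primes. The next lemma is well known; in the
language of \cite{SV} it says that $\fb$ is syzygetic.

\begin{lem}\label{syz}
Let $\fb=(x_1,\dots,x_5)\subset R$ be perfect of height $4$ and
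generically a complete intersection. If $\sum x_iy_i=0$ with all
$y_i\in\fb$, then $y=\Sigma x$ for an alternating matrix $\Sigma$ over
$R$. In particular $\Sym^2\fb\to\fb^2$ is injective.
\end{lem}

{\em Proof.} The first assertion says that the natural map from the
Koszul homology $H_1(x;R)$ to $(R/\fb)^5$ is injective. By \cite{BH},
theorem 1.6.16, we have $H_1(x;R)\cong\Ext^4_R(R/\fb,R)$. This is the
canonical module of $R/\fb$, so its associated primes are the minimal
primes of $\fb$. At such a prime, an invertible linear change turns the
generators into a regular sequence followed by $0$, and injectivity is
clear.

Every element of $\Sym^2\fb$ has the form $\sum x_i\cdot y_i$ with
$y_i\in\fb$, and it vanishes if $y=\Sigma x$. This gives the second
assertion. \qed

\begin{prop}\label{step}
Let $u_1,\dots,u_5\in R$ and $v_1,\dots,v_5\in\fm$ satisfy
$\sum u_iv_i=0$ and $u_5\in(v_5)$. Put
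$$ \fa=(v_1,\dots,v_5),\qquad \fb=\fa+(u_1,\dots,u_5). $$
Assume that $\fa$ has height at least $4$. Assume also that either
$\fb=R$, or $\fb$ can be generated by five elements, is perfect of
height $4$ and is generically a complete intersection. Then $\fa$ is
perfect of height $4$.
\end{prop}

{\em Proof.} If $\fb=R$, some $u_i$ is a unit. Then $\fa$ is generated
by four elements and we are done. So let $\fb\ne R$.

By lemma \ref{syz}, $\sum u_i\cdot v_i$ vanishes in $\Sym^2\fb$, hence
in $\Sym^2(\fb/\fm\fb)$. Therefore evaluation at the $u_i$ and $v_i$
embeds the dual of $\fb/\fm\fb$ into $(R/\fm)^{10}$ as a totally
isotropic subspace for the quadratic form $\sum X_iY_i$. Such a subspace
has zero intersection with one of the $2^5$ maximal isotropic coordinate
subspaces, because the standard charts cover the orthogonal
Grassmannian. By Nakayama's lemma we can thus rename each pair
$u_i,v_i$ as $x_i,y_i$, in one of the two possible orders, so that
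$\fb=(x_1,\dots,x_5)$. Since $u_5\in(v_5)$, we may take $x_5=v_5$.

Let $J\subseteq\{1,\dots,4\}$ be the set of indices for which we have
chosen $x_i=u_i$, and let $s=|J|$. Lemma \ref{syz} gives $y=\Sigma x$
with $\Sigma$ alternating. Writing $\Sigma_J$ and $x_J$ for the parts
indexed by $J$, we get
\begin{equation}\label{shape}
 \fa=(x_i,\ i\notin J)+(\text{entries of }\Sigma_Jx_J).
\end{equation}
If $s=0$, then $\fa=\fb$. If $s=1$, then $\fa$ has four generators. If
$s=3$, then $\fa$ is generated by two elements and the maximal minors of
a $2\times3$-matrix, and $(*)$ applies.

Now let $s=2$ or $4$. Put $R'=R[[z]]$ and $\Sigma'=\Sigma_J+z\Sigma_0$,
where $\Sigma_0$ is an alternating matrix with Pfaffian $1$. Define
$\fa'\subset R'$ by (\ref{shape}), with $\Sigma'$ in place of
$\Sigma_J$. Since $R'/(\fa',z)=R/\fa$, the height of $\fa'$ is at least
$4$. The Pfaffian $P$ of $\Sigma'$ is a monic polynomial in $z$, so it is
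not a zero divisor modulo $\fb R'$. Furthermore
$P\fb R'\subseteq\fa'\subseteq\fb R'$. With $\fq=\fa'+(P)$ we obtain an
exact sequence
$$ 0\lto R'/\fb R'\stackrel{P}{\lto}R'/\fa'\lto R'/\fq\lto0. $$
For $s=2$ the ideal $\fq$ has four generators. For $s=4$ it is generated
by $x_5$ and the $4\times4$-Pfaffians of
$$ \left(\begin{array}{cc}\Sigma'&x_J\\-x_J^t&0\end{array}\right). $$
As $\fq\supseteq\fa'$, it follows from $(*)$ that $\fq$ is the unit ideal
or is perfect of height $4$. By the exact sequence $\fa'$ is perfect of
height $4$, and by $(*)$ so is $\fa$. \qed

\section{Polarized abelian surfaces}
\label{surfaces}

\subsection{Dimensions}
\label{dimensions}

Fix an elliptic curve $E$ over $\F_p$ whose Frobenius endomorphism $\Pi$
satisfies $\Pi^2=-p$, and put $C=E^2$. Over an algebraically closed
field of characteristic $p$, the subgroup schemes $\beta$ of order $p$
in $C[\Pi]\cong\alpha_p^2$ are parametrized by $\PP^1$. Every
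supersingular abelian surface is isomorphic to some $C/\beta$, and for
all but finitely many $\beta$ the surface $C/\beta$ has only one
subgroup scheme of order $p$ (\cite{O2}). Moreover $C_k$ has a
polarization $\eta$ with kernel $C[\Pi]$, and $\eta$ descends to a
principal polarization on each $C/\beta$ (\cite{MB}, \cite{KO}).

A Deligne--Mumford stack of finite type over $\F_p$ has dimension at most
$d$ if and only if each geometric point descends to an algebraically
closed field of transcendence degree at most $d$. We will use this
together with the fact that homomorphisms of abelian varieties do not
change under an extension of algebraically closed fields.

\begin{lem}\label{dim}
Let $A_0\to\dots\to A_m$ be a chain of isogenies of $p$-power degree
between abelian surfaces over an algebraically closed field of
characteristic $p$, with a principal polarization on $A_m$. These data
descend to an algebraically closed subfield of transcendence degree at
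most $3$, $2$ or $m+1$, according as the $p$-rank is $2$, $1$ or $0$.
\end{lem}

{\em Proof.} In the first two cases the polarized surface $A_m$ descends
to such a subfield, since its moduli space has dimension $3$ and the
ordinary locus is dense. The local-local part of $A_m^\vee[p^\infty]$
has dimension at most one, so all finite subgroup schemes of $A_m^\vee$
descend too. In the last case each $A_i$ has the form $C/\beta_i$, and
it suffices to adjoin the $m+1$ parameters $\beta_i$. \qed

\subsection{Difference divisors}
\label{differences}

Let $\cM_d$ be the stack over $\Z_p$ of abelian surfaces with a
polarization of degree $p^{2d}$. It is flat, by work of Mumford and of
Norman and Oort \cite{NO}. If $A$ is an abelian surface over $k$, with
universal deformation ring $D=W[[t_1,\dots,t_4]]$, then the locus to
which a given polarization lifts is defined by one non-zero equation
(\cite{O1}, theorem 2.3.3, and \cite{NO}).

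We use Grothendieck--Messing theory \cite{Me} in the following form. Let
$A$ and $B$ be abelian schemes over an Artinian local $W$-algebra, and
let $f$ be a homomorphism between their reductions modulo an ideal of
square zero. With the trivial divided powers, $f$ induces a map
$H_1^{dR}(A)\to H_1^{dR}(B)$. This map is compatible with sums,
composition, duality and base change, and $f$ lifts if and only if the
map respects the Hodge filtrations. For complete local rings we pass to
the limit over the Artinian quotients.

Let $\nu$ be a polarization of $A$ which is not divisible by $p$. For
$i\ge0$ let $\phi_i\in D$ be an equation of the locus to which $p^i\nu$
lifts, and put $\phi_{-1}=1$. Then $\phi_i=\psi_i\phi_{i-1}$ for some
$\psi_i\in D$. The following lemma is a form of the regularity theorems
of \cite{T} and \cite{Z}. We give a proof which includes $p=2$.

\begin{lem}\label{regular}
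For all $i\ge0$ we have $(\psi_{i+1},\phi_i)=(p,\phi_i)$, and
$D/(\psi_i)$ is a regular local ring of dimension $4$.
\end{lem}

{\em Proof.} Over $D/(\phi_i^2)$, the obstruction to lifting $p^i\nu$ is
a matrix whose entries generate the ideal $(\phi_i)$. The obstruction
for $p^{i+1}\nu$ is $p$ times this matrix. Hence
$(\phi_{i+1},\phi_i^2)=(p\phi_i,\phi_i^2)$, which gives the first
assertion. In particular all $\psi_i$ lie in the maximal ideal $\fm$, and
we must show that they do not lie in $\fm^2$.

If $\psi_{i+1}\in\fm^2$, then $p\in(\phi_i)+\fm^2$. This is impossible
for $i\ge1$, because then $\phi_i\in\fm^2$. If
$\phi_0\notin(p)+\fm^2$, it is impossible for $i=0$ as well, and we are
done. So assume that $\phi_0\in(p)+\fm^2$. It is enough to show that
$\phi_1=\psi_0\psi_1\notin\fm^3$.

Let $M$ be the covariant Dieudonn\'e module of $A$, with the pairing
defined by $\nu$. Since $\nu$ is not divisible by $p$, the values of the
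pairing on $M$ generate $W$, and its values on $VM$ generate $pW$. By
our assumption $\nu$ lifts to every deformation over $k[\varepsilon]$.
So every first order deformation of the Hodge filtration $VM/pM$ is
isotropic, which means that $\langle VM,M\rangle\subseteq pW$.

Choose a lift of $A$ to $W/p^3$. By the crystalline comparison
isomorphism its Hodge filtration is a submodule $\cF\subset M/p^3M$. If
$\phi_1\in\fm^3$, then $p\nu$ lifts, so $\langle\cF,\cF\rangle\equiv0$
modulo $p^2$. But $VM/p^3M$ is generated by $\cF$ and $pM$, and we get
$\langle VM,VM\rangle\subseteq p^2W$. This is a contradiction. \qed

\section{Proof of the flatness theorem}
\label{proof}

We now prove part a) of theorem \ref{mainthm}. For $r=1$ the stacks
$\cA_I(p^n)$ are finite and flat over the moduli stack of elliptic
curves (\cite{KM}, theorem 6.8.1). So let $r=2$.

\subsection{A single isogeny}
\label{single}

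For $j,d\ge0$, let $\cP_{j,d}$ be the stack over $\Z_p$ of tuples
$(A,\lambda,B,\mu,f)$, where $(A,\lambda)$ lies in $\cM_d$, $(B,\mu)$
lies in $\cM_0$, and $f\colon A\to B$ is an isogeny with
$f^*\mu=p^j\lambda$.

\begin{prop}\label{key}
The stack $\cP_{j,d}$ is flat over $\Z_p$, of pure relative dimension
$3$, and Cohen--Macaulay.
\end{prop}

{\em Proof.} By lemma \ref{dim}, the special fibre has dimension at most
$3$, and its non-ordinary locus has dimension at most $2$. At an
ordinary point, Serre--Tate theory (\cite{Ka}, theorem 2.1) describes
the deformation space as the common kernel of some characters of a
formal torus. In suitable coordinates it is given by equations
$(1+t_i)^{p^{a_i}}=1$ in distinct variables. So along the ordinary locus
$\cP_{j,d}$ is flat, and its special fibre is a local complete
intersection.

It therefore suffices to show that {\em the special fibre is
Cohen--Macaulay of pure dimension $3$}. Indeed, all its associated points
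are then ordinary. If $\cT$ is the ideal of $p$-power torsion in the
structure sheaf $\cO$, then $\cT/p\cT$ injects into $\cO/p\cO$ and
vanishes at these points, so $\cT=0$. We also see that the special fibre
is then a complete intersection at its generic points.

We argue by induction on $j$. Let $x=(A,\lambda,B,\mu,f)$ be a $k$-valued
point, and let $R=k[[t_1,\dots,t_7]]$ be the ring which classifies, in
characteristic $p$, pairs consisting of a deformation of $A$ and a
deformation of $(B,\mu)$. Let $\fa\subset R$ be the ideal of the locus
to which $\lambda$ and $f$ lift. Then $R/\fa$ is the complete local ring
of the special fibre at $x$. The height of $\fa$ is at least $4$, and we
have to show that $\fa$ is perfect of height $4$.

Let $e_1,e_2$ be a basis of the Hodge filtration
$\omega_{A^\vee}\subset H_1^{dR}(A)$ of the universal deformation. Let
$m_1,m_2,m_1^*,m_2^*$ be a symplectic basis of $H_1^{dR}(B)$ such that
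$m_1,m_2$ span $\omega_{B^\vee}$. Over $R/\fa^2$, the isogeny $f$ induces
a map on de Rham homology. Write
$$ f(e_i)=\sum_{l=1}^2\,(a_{li}m_l+c_{li}m_l^*), $$
and lift the coefficients to $R$. Let $\phi\in R$ be an equation for the
lifting of $\lambda$. The $c_{li}$ and $\phi$ generate $\fa$ modulo
$\fa^2$, hence
$$ \fa=(c_{11},c_{12},c_{21},c_{22},\phi). $$
If $j=0$, then $\lambda=f^*\mu$ lifts whenever $f$ does. In this case the
four elements $c_{li}$ generate $\fa$, and we are done.

Let $j\ge1$. Since $p=0$ in $R$, the equation $f^*\mu=p^j\lambda$ gives
$\langle f(e_1),f(e_2)\rangle=0$ in $R/\fa^2$, that is,
$$ \sum_{l=1}^2\,(a_{l1}c_{l2}-a_{l2}c_{l1})\in\fa^2. $$
Every element of $\fa^2$ is the sum of a multiple of $\phi^2$ and a
linear combination of the $c_{li}$ with coefficients in $\fa$. So, after
changing the $a_{li}$ by elements of $\fa$, we have an equation
$$ \sum_{l=1}^2\,(a_{l1}c_{l2}-a_{l2}c_{l1})+(\rho\phi)\phi=0 $$
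in $R$. We are in the situation of proposition \ref{step}, with
$v_5=\phi$, $u_5=\rho\phi$ and
$$ \fb=\fa+(a_{11},a_{12},a_{21},a_{22}). $$
It remains to check the hypothesis on $\fb$, and we may assume that
$\fb\ne R$.

Over $R/\fa$, the matrix $(a_{li})$ describes the transpose of
$\Lie(f^\vee)$. In characteristic $p$, a homomorphism of abelian schemes
is zero on Lie algebras if and only if it factors through the relative
Frobenius. By duality, $\fb$ defines the locus in ${\rm Spf}\,R/\fa$ on
which $f$ factors as
$$ A\stackrel{f'}{\lto}B^{(p)}\stackrel{V}{\lto}B. $$
In particular we have such a factorization at $x$. Since
$V^*\mu=p\mu^{(p)}$, the tuple $x'=(A,\lambda,B^{(p)},\mu^{(p)},f')$ is a
point of $\cP_{j-1,d}$. Let $\fa'\subset R'$ be the ideal and the ring
attached to $x'$. The rule $(A,B,\mu)\mapsto(A,B^{(p)},\mu^{(p)})$
defines a homomorphism $R'\to R$, and our description of $\fb$ says that
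$$ \fb=\fa'R. $$
The homomorphism $R'\to R$ is finite and flat, because it is the identity
on the four parameters of $A$ and the relative Frobenius on the three
parameters of $(B,\mu)$. The ideal $\fa'$ has five generators, and by
induction it is perfect of height $4$ and generically a complete
intersection. By flatness $\fb$ has the same properties. Thus
proposition \ref{step} applies. \qed

We can now treat all $I\ne\{0,1,2\}$. In characteristic $0$, the kernel
of a polarization of degree $p^{2n}$ is killed by $p^n$. Hence the closed
substack $\cA_{\{1\}}$ of the flat stack $\cM_n$ is all of $\cM_n$. It
follows that
$$ \cA_{\{2\}}=\cM_0,\qquad \cA_{\{1\}}=\cM_n,\qquad
   \cA_{\{1,2\}}=\cP_{0,n},\qquad \cA_{\{0,2\}}=\cP_{n,0}. $$
These stacks are flat and Cohen--Macaulay. The sets $\{0\}$ and
$\{0,1\}$ are covered by (\ref{duality}).

\subsection{Complete chains}
\label{complete}

For $0\le 2j\le n$, let $\cZ_j\subseteq\cA_{\{1\}}$ be the closed substack
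on which the polarization is divisible by $p^j$. It is isomorphic to
$\cM_{n-2j}$, hence flat. In characteristic $0$ the polarizations
$\lambda_1$ and $p^n\lambda_1^{-1}$ have the same type $(p^a,p^{n-a})$.
So the duality (\ref{duality}) preserves the generic fibre of $\cZ_j$,
and therefore $\cZ_j$ itself. Consequently the inverse images of $\cZ_j$
in $\cA_{\{1,2\}}$ and in $\cA_{\{0,1\}}$ are both isomorphic to
$\cP_{j,n-2j}$.

Take a $k$-valued point of $\cA_{\{0,1,2\}}$, and write
$\lambda_1=p^e\nu$ with $\nu$ not divisible by $p$. We use the notation
$D$, $\phi_i$, $\psi_i$ of section \ref{differences} for $(A_1,\nu)$.
Then $\phi_i$ is an equation of $\cZ_{e-i}$. Let $S$, $S'$ and $T$ be the
complete local rings of $\cA_{\{0,1\}}$, $\cA_{\{1,2\}}$ and
$\cA_{\{0,1,2\}}$. By (\ref{product}) and lemma \ref{dim},
$$ T=S\ctens_DS',\qquad \dim T/pT\le3. $$
We have a filtration
$$ T=\phi_{-1}T\supseteq\phi_0T\supseteq\dots\supseteq\phi_eT=0. $$
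The following lemma shows that $T$ is flat and Cohen--Macaulay, and so
finishes the proof of part a).

\begin{lem}
For $0\le i\le e$, the module $\phi_{i-1}T/\phi_iT$ has no $p$-torsion,
and it is zero or Cohen--Macaulay of dimension $4$.
\end{lem}

{\em Proof.} Put $D_i=D/(\psi_i)$. The cyclic module
$\phi_{i-1}S/\phi_iS$ is isomorphic to a quotient ring $S_i$ of
$S/\psi_iS$. It is the kernel of $S/\phi_iS\to S/\phi_{i-1}S$, so by
proposition \ref{key} it is zero or Cohen--Macaulay of dimension $4$.
Define $S_i'$ in the same way, and put $T_i=S_i\ctens_{D_i}S_i'$. This is
a quotient of $T$, and multiplication by $\phi_{i-1}$ induces a
surjection
\begin{equation}\label{surj}
 T_i\lto\phi_{i-1}T/\phi_iT.
\end{equation}
We may assume that $T_i\ne0$.

Write $S_i=D_i[[z_1,\dots,z_c]]/\fc$. Since $D_i$ is regular of
dimension $4$, the ideal $\fc$ is perfect of height $c$. The ring $T_i$
is the quotient of $S_i'[[z_1,\dots,z_c]]$ by the ideal which $\fc$
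generates, and $\dim T_i\le\dim T/pT+1\le4$. By $(*)$, $T_i$ is
Cohen--Macaulay of dimension $4$. As $\dim T_i/pT_i\le3$, it has no
$p$-torsion.

By lemma \ref{regular}, $\phi_{i-1}$ is a unit in $D_i[1/p]$. Hence for
every $D$-algebra $Q$ the surjection $Q/\psi_iQ\to\phi_{i-1}Q/\phi_iQ$
becomes an isomorphism after inverting $p$. Applying this to $S$, $S'$
and $T$, we see that the same is true of (\ref{surj}). Since $T_i$ has
no $p$-torsion, (\ref{surj}) is an isomorphism. \qed

\section{Failure of flatness in higher dimension}
\label{failure}

\subsection{Adding an ordinary factor}

Let $g\le r$, and let $0\le k_1,\dots,k_r\le n$ be integers with sum
$ng$. Denote by $\cC=\cC(k_1,\dots,k_r)$ the stack over $\Z_p$ of chains
of isogenies $B_0\to\dots\to B_r$ of degrees $p^{k_1},\dots,p^{k_r}$
between $g$-dimensional abelian schemes, with principal polarizations on
$B_0$ and $B_r$ for which the composite has multiplier $p^n$. Its generic
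fibre is smooth of dimension $g(g+1)/2$. We omit trailing zeros from the
notation.

\begin{lem}\label{ordinary}
If $\cC$ is not flat at a supersingular point $y\in\cC(k)$, then
$\cA_{\{0,\dots,r\}}(p^n)$ is not flat.
\end{lem}

{\em Proof.} Take an ordinary principally polarized abelian variety of
dimension $r-g$, and factor its $n$-fold Frobenius isogeny into a chain
$z$ with degrees $p^{n-k_i}$. Then $x=y\times z$ is a point of
$\cA_{\{0,\dots,r\}}(p^n)$. Taking the product with the canonical lift of
$z$ turns a deformation of $y$ into a deformation of $x$. Conversely, a
$p$-divisible group over an Artinian local ring has a functorial
local-local subquotient, whose formation commutes with duality. By the
Serre--Tate theorem this turns a deformation of $x$ into a deformation
of $y$. The composite is the identity, so the deformation ring of $y$
injects into that of $x$. \qed

Part b) of the theorem is thus reduced to the three examples below.

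\subsection{Special fibres of too large dimension}

{\em The case $n\ge3$, $r\ge3$.} Take $g=2$ and $\cC=\cC(n-1,2,n-1)$.
With the notation of section \ref{dimensions}, consider the isogenies
$$ C\xrightarrow{\diag(\Pi^{n-2},\Pi)}C\xrightarrow{\ \Pi\ }C
    \xrightarrow{\diag(\Pi,\Pi^{n-2})}C. $$
Each of them kills $C[\Pi]$. So for arbitrary
$\beta_0,\dots,\beta_3\in\PP^1$ they induce a chain of isogenies between
the surfaces $B_i=C/\beta_i$. Polarize $B_0$ by $\eta$ and $B_3$ by
$\eta^{(p^n)}$. Since $(\Pi^n)^*\eta^{(p^n)}=p^n\eta$, we get a point of
$\cC$.

If this point descends to an algebraically closed subfield, then so do
the maps $C\to B_i$, and hence the $\beta_i$. Taking the $\beta_i$
algebraically independent, we see that the supersingular locus of $\cC$
has dimension at least $4$. The generic fibre has dimension $3$, so
lemma \ref{ordinary} applies.

\medskip
{\em The case $n=2$, $r\ge5$.} Take $g=5$ and $\cC=\cC(2,2,2,2,2)$. Let
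$B_0=B_5=E^5$, and let the composite isogeny be $p$. For the intermediate
kernels take any flag of subgroups of orders $p^2,p^4$ in
$B_0[\Pi]\cong\alpha_p^5$, followed by the inverse image of any flag of
subgroups of orders $p,p^3$ in $B_0[p]/B_0[\Pi]\cong\alpha_p^5$. Both
flag varieties have dimension $8$. So the supersingular locus has
dimension at least $16$, while the generic fibre has dimension $15$.

\subsection{An equation which holds only on the generic fibre}

It remains to treat $n=2$, $r\ge3$ and $p$ odd. We take $g=2$ and
$\cC=\cC(1,2,1)$, and exhibit a closed condition which holds on the
generic fibre and fails at an infinitesimal point.

For a point of $\cC$, let $f\colon B\to B'$ be the composite isogeny and
$K$ its kernel. The chain is given by finite flat subgroups
$H_1\subset H_2\subset K$ of orders $p$ and $p^3$. The kernel $K'$ of
$p^2f^{-1}$ is the Cartier dual of $K$. Thus, instead of $H_2$, we may
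give its annihilator $H'\subset K'$, which can be any finite flat
subgroup of order $p$ orthogonal to $H_1$. The finite flat group scheme
$L=f^{-1}(H')$ is the annihilator of $H_2$ for the Weil pairing on
$B[p^2]$.

Let $c=(c_1,c_2)$ run through the $p+1$ pairs $(1,0)$ and $(i,1)$,
$0\le i<p$. Denote by $\fc_c\subseteq\cO_{L\times L}$ the ideal of the
closed subscheme of pairs $(y,y')$ such that $p(c_1y+c_2y')\in H_1$.

\begin{lem}\label{identity}
Over any open substack of $\cC$ which is flat over $\Z_p$, we have
$\prod_c\fc_c=0$.
\end{lem}

{\em Proof.} Over such a substack $L\times L$ is flat over $\Z_p$ with
reduced generic fibre. So it is enough to show that the $p+1$ closed
subschemes cover the geometric points of characteristic $0$. This will
follow if the image of $pL$ in $B/H_1$ has order at most $p$.

Now $pL$ is the annihilator of $H_2[p]$ for the Weil pairing on $B[p]$.
If $H_2$ is killed by $p$, then $pL$ has order $p$. Otherwise
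$H_2\cong\Z/p^2\times\Z/p$. Since $H_2$ is isotropic in $B[p^2]$, the
plane $H_2[p]$ is isotropic in $B[p]$. Hence $pL=H_2[p]$, and this group
contains $H_1$ with index $p$. \qed

\begin{prop}
If $p$ is odd, then $\cC(1,2,1)$ is not flat at some supersingular point.
\end{prop}

{\em Proof.} Choose $\beta\ne\beta'$ in $\PP^1(k)$ such that $B=C/\beta$
and $B'=C/\beta'$ each have only one subgroup of order $p$. Polarize both
by $\eta$, and let $f\colon B\to B'$ be induced by multiplication by $p$
on $C$. Inside $K$ we have the subgroups
$$ \alpha=C[\Pi]/\beta\ \subset\ K_1=C[p]/\beta, $$
and we put $G=K_1/\alpha\cong\alpha_p^2$. Define
$\alpha'\subset K_1'\subset K'$ and $G'$ in the same way. We note the
following facts.
\begin{itemize}
\item Multiplication by $p$ maps $K$ onto $\alpha$, since
$\beta\ne\beta'$.
\item We have $f^{-1}(\alpha')=p^{-1}(\alpha)$, both being equal to
$C[\Pi^3]/\beta$.
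\item The annihilators of $K_1$ and $K_1'$ have order $p$, so they are
$\alpha'$ and $\alpha$. Hence the pairing of $K_1$ with $K_1'$ comes from
a perfect pairing of $G$ with $G'$.
\end{itemize}

We first construct deformations of $\alpha$ inside $K_1$. The kernels of
Frobenius and of Verschiebung on $B$ have order $p^2$, and each has
$\alpha$ as its only subgroup of order $p$. So they are isomorphic to
$W_2[F]$ and $\alpha_{p^2}$, where $W_2[F]$ is the Frobenius kernel in
the Witt vectors of length two. They lie in $K_1$ and meet in $\alpha$.
This gives coordinates
$$ G=W_2[F]/\alpha\times\alpha_{p^2}/\alpha=\alpha_p\times\alpha_p. $$
Let $u,v$ be elements of a $k$-algebra with $u^p=v^{p+1}=0$. The group
$\{h\in\G_a;\ h^p=vh\}$ is contained in $\alpha_{p^2}$, because
$h^{p^2}=v^{p+1}h$. It also maps to $W_2[F]$ by $h\mapsto(uh,0)$, and
this map is additive because $u^p=0$. The sum of the two maps is a
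homomorphism to $K_1$. It is a closed immersion, as it is one modulo
$(u,v)$. Call its image $H_{u,v}$. The projection $H_{u,v}\to G$ is
$h\mapsto(uh,vh)$. Hence $H_{u,v}\cap\alpha$ is defined by $uh=vh=0$,
both in $H_{u,v}$ and in $\alpha\subset\alpha_{p^2}$. In the same way we
get subgroups $H'_{u,v}\subset K_1'$, with coordinate $h'$.

Now work over
$$ S=k[u,v,\delta]/(u^p,\,v^{p+1},\,\delta^2). $$
The pairing identifies $\Lie G=k^2$ with the space of linear forms on
$G'=\alpha_p^2$. Let $(l_1,l_2)\in S^2$ correspond to the form
$(x_1,x_2)\mapsto vx_1-ux_2$. Then $l_1,l_2$ is a basis of $ku+kv$. Put
$$ H_1=H_{\delta l_1,\delta l_2},\qquad H'=H'_{u,v}. $$
The pairing between these groups is $1+\delta hh'(vu-uv)=1$. So, together
with the constant isogeny $f$, they define a point of $\cC(S)$.

We restrict the ideals $\fc_c$ to $K\times L\subset L\times L$. The
morphism
$$ K\times L\lto\alpha\times H',\qquad(y,y')\mapsto(h,h')=(py,f(y')) $$
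is faithfully flat. For $c=(1,0)$ the condition is $py\in H_1$, and the
ideal is $(\delta uh,\delta vh)$. Since $\delta^2=0$, we only need to
know the other $p$ ideals modulo $\delta$. There $H_1=\alpha$, which
contains $py$. So the condition for $c=(i,1)$ becomes $py'\in\alpha$, or
equivalently $f(y')\in\alpha'$, and its ideal is $(uh',vh')$. Therefore
the product of the $p+1$ ideals contains
$$ \delta vh\cdot(uh')^{p-1}\cdot vh'=\delta\,u^{p-1}v^3\,hh'. $$
This element is non-zero because $3\le p$. By lemma \ref{identity},
$\cC$ is not flat at the underlying $k$-valued point. \qed

With lemma \ref{ordinary}, this completes the proof of theorem
\ref{mainthm}.

\begin{thebibliography}{HSY}

\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, {\em Algebra structures for
finite free resolutions, and some structure theorems for ideals of
codimension 3}, Amer. J. Math. {\bf 99} (1977).

\bibitem[BH]{BH} W. Bruns, J. Herzog, {\em Cohen--Macaulay rings},
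Cambridge University Press, 1993.

\bibitem[BV]{BV} W. Bruns, U. Vetter, {\em Determinantal rings}, Lecture
Notes in Math. {\bf 1327}, Springer, 1988.

\bibitem[CN]{CN} C.-L. Chai, P. Norman, {\em Singularities of the
$\Gamma_0(p)$-level structure}, J. Algebraic Geom. {\bf 1} (1992).

\bibitem[dJ]{dJ} A. J. de Jong, {\em The moduli spaces of principally
polarized abelian varieties with $\Gamma_0(p)$-level structure},
J. Algebraic Geom. {\bf 2} (1993).

\bibitem[DP]{DP} P. Deligne, G. Pappas, {\em Singularit\'es des espaces
de modules de Hilbert, en les caract\'eristiques divisant le
discriminant}, Compositio Math. {\bf 90} (1994).

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, {\em Degeneration of abelian
varieties}, Springer, 1990.

\bibitem[FP]{FP} N. Fakhruddin, V. Pilloni, {\em Hecke operators and the
coherent cohomology of Shimura varieties}, arXiv:1910.03790.

\bibitem[G]{G} U. G\"ortz, {\em On the flatness of local models for the
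symplectic group}, Adv. Math. {\bf 176} (2003); arXiv:math/0011202.

\bibitem[He]{He} X. He, {\em Normality and Cohen--Macaulayness of local
models of Shimura varieties}, Duke Math. J. {\bf 162} (2013).

\bibitem[HR]{HR} T. Haines, T. Richarz, {\em Normality and
Cohen--Macaulayness of parahoric local models}, J. Eur. Math. Soc.
{\bf 25} (2023).

\bibitem[HSY]{HSY} X. He, F. Schremmer, Q. Yu, {\em Cohen--Macaulayness
of local models via shellability of the admissible set},
arXiv:2603.05875.

\bibitem[HU]{HU} C. Huneke, B. Ulrich, {\em Divisor class groups and
deformations}, Amer. J. Math. {\bf 107} (1985).

\bibitem[Ka]{Ka} N. Katz, {\em Serre--Tate local moduli}, in: Surfaces
alg\'ebriques, Lecture Notes in Math. {\bf 868}, Springer, 1981.

\bibitem[KM]{KM} N. Katz, B. Mazur, {\em Arithmetic moduli of elliptic
curves}, Ann. of Math. Studies {\bf 108}, Princeton, 1985.

\bibitem[KO]{KO} T. Katsura, F. Oort, {\em Families of supersingular
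abelian surfaces}, Compositio Math. {\bf 62} (1987).

\bibitem[MB]{MB} L. Moret-Bailly, {\em Familles de courbes et de
vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque {\bf 86} (1981).

\bibitem[Me]{Me} W. Messing, {\em The crystals associated to
Barsotti--Tate groups}, Lecture Notes in Math. {\bf 264}, Springer, 1972.

\bibitem[NO]{NO} P. Norman, F. Oort, {\em Moduli of abelian varieties},
Ann. of Math. {\bf 112} (1980).

\bibitem[O1]{O1} F. Oort, {\em Finite group schemes, local moduli for
abelian varieties, and lifting problems}, Compositio Math. {\bf 23}
(1971).

\bibitem[O2]{O2} F. Oort, {\em Which abelian surfaces are products of
elliptic curves?}, Math. Ann. {\bf 214} (1975).

\bibitem[PZ]{PZ} G. Pappas, X. Zhu, {\em Local models of Shimura
varieties and a conjecture of Kottwitz}, Invent. Math. {\bf 194} (2013).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, {\em Period spaces for
$p$-divisible groups}, Ann. of Math. Studies {\bf 141}, Princeton, 1996.

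\bibitem[SV]{SV} A. Simis, W. Vasconcelos, {\em The syzygies of the
conormal module}, Amer. J. Math. {\bf 103} (1981).

\bibitem[T]{T} U. Terstiege, {\em On the regularity of special
difference divisors}, arXiv:1209.1286.

\bibitem[Z]{Z} B. Zhu, {\em The regularity of difference divisors},
arXiv:2307.05239.

\end{thebibliography}

\end{document}
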